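\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\Id}{\mathrm{Id}}

\title{The maximal cp-rank up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Keywords: completely positive matrix, cp-rank,
copositive form, perfect set. Math.\ class: 15B48, 15A23, 52A20, 11H55.}:
The largest cp-rank of a completely positive matrix of order $n$ is
$\binom n2+O(1)$. The lower bound comes from copositive forms with finitely
many zeros which are almost as close to perfection as zeros can be.}
\vskip.5cm

\section{Perfection and completely positive matrices}

We identify a quadratic form on $\R^n$ with its symmetric matrix and write
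$A(v)=\langle v,Av\rangle$. The \emph{perfection-default} of a set
$\mathcal S\subset\R^n$ is the dimension of the space of quadratic forms
vanishing on $\mathcal S$:
$$\pd(\mathcal S)=\binom{n+1}2-\dim\mathrm{span}\{vv^t\}_{v\in\mathcal S}.$$
The set is \emph{perfect} if $\pd(\mathcal S)=0$. Every non-empty open subset
of $\R^n$ contains a perfect set of $\binom{n+1}2$ points. It also contains a
set of $\binom{n+2}2$ points on which no non-zero polynomial of degree at most
$2$ vanishes.

A matrix $X$ is \emph{completely positive} if $X=v_1v_1^t+\dots+v_rv_r^t$ with
$v_1,\dots,v_r$ in the non-negative orthant $\R^n_+$. The least possible $r$
is the \emph{cp-rank} of $X$. A quadratic form $A$ is \emph{copositive} if it
is non-negative on $\R^n_+$. Its \emph{zeros} are then the non-zero
$z\in\R^n_+$ with $A(z)=0$, and we denote their set by $Z(A)$.

The following link between these notions is the method of Bomze, Schachinger
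and Ullrich \cite{BSU1,BSU2}.

\begin{prop}\label{propface}
If $A$ is copositive and $Z(A)$ is a finite union of rays, then some
completely positive matrix has cp-rank $\binom{n+1}2-\pd(Z(A))$.
\end{prop}

\noindent{\bf Proof} The matrices $zz^t$, $z\in Z(A)$, generate a polyhedral
cone of dimension $r=\binom{n+1}2-\pd(Z(A))$. This cone is not covered by the
finitely many subspaces spanned by fewer than $r$ of its generating rays.
Choose $X$ in the cone and outside these subspaces. If $X=\sum v_jv_j^t$ with
non-zero $v_j\in\R^n_+$, then $\sum A(v_j)=\mathrm{tr}(AX)=0$. Hence all $v_j$
are zeros of $A$, and there are at least $r$ of them. Carath\'eodory's theorem
gives a decomposition with at most $r$ terms.\hfill$\Box$

\subsection{The maximal cp-rank}

Let $p_n$ be the largest cp-rank of a completely positive matrix of order $n$.
The problem of finding $p_n$ goes back to Hall and Newman \cite{HN} and is
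among the open problems listed in \cite{BDS}. Carath\'eodory's theorem gives
$p_n\leq\binom{n+1}2$. This was lowered by $1$ in \cite{BB}, and to
$\binom{n+1}2-4$ for $n\geq5$ in \cite{SBBJS}; it is also known that
$p_6\leq15$. Drew, Johnson and Loewy \cite{DJL} obtained
$p_n\geq\lfloor n^2/4\rfloor$ from triangle-free graphs and conjectured
equality for $n\geq4$. Bomze, Schachinger and Ullrich \cite{BSU1,BSU2}
disproved this for all $n\geq7$ and established $p_n\geq n^2/2-O(n^{3/2})$.
The best general bounds known to us are thus
$$\frac{n^2}2-O(n^{3/2})\leq p_n\leq\frac{n^2}2+\frac n2-4.$$
We reduce the gap to a constant.

\begin{thm}\label{thmmain}
For every $n\geq1$ we have
$$\binom n2-5\cdot10^7\leq p_n\leq\binom n2+1.$$
\end{thm}

The lower bound is empty for $n<9150$. Theorem \ref{thmmain} therefore follows
from Proposition \ref{propface} and the next two results.

\begin{thm}\label{thmupper}
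Every completely positive matrix of order $n$ has cp-rank at most
$\binom n2+1$.
\end{thm}

\begin{thm}\label{thmlower}
For every $n\geq9150$ there is a copositive form $A$ on $\R^n$ such that
$Z(A)$ is a finite union of rays and $\pd(Z(A))\leq n+5\cdot10^7$.
\end{thm}

\begin{rem}\label{remcompl}
A zero $z$ of a copositive form $A$ minimizes $A$ on $\R^n_+$ and thus
satisfies $z_i(Az)_i=0$ for all $i$. These classical relations are linearly
independent if $A$ has positive diagonal, so that $\pd(Z(A))\geq n$ in this
case. Theorem \ref{thmlower} says that there need only be boundedly many
further relations.
\end{rem}

The proof of Theorem \ref{thmlower} resembles Bacher's constructions of
perfect lattices with minimum $4$ \cite{Ba}, whose language of perfect sets
and perfection-default we use. There the minimal vectors have
bounded support and follow a few patterns, repeated in many positions, so that
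perfection in all large dimensions reduces to a finite core and a
combinatorial argument. We let the zeros of a copositive form play the part of
minimal vectors. The coordinates consist of $m$ identical blocks and of a core
of bounded size, and every zero meets at most two blocks. Moving these two
blocks around shows that every quadratic relation among the zeros is invariant
under permutations of the blocks, up to the relations of Remark
\ref{remcompl}. Invariant forms span a space of bounded dimension.

Section \ref{sectupper} proves Theorem \ref{thmupper}. Section
\ref{sectblocks} describes the blocks and Section \ref{sectgraph} the core.
Section \ref{sectdefault} bounds the perfection-default and proves Theorem
\ref{thmlower}.

\section{The upper bound}\label{sectupper}

The relations of Remark \ref{remcompl} have been used for matrices on the
boundary of the cone $\mathcal C_n$ of completely positive matrices, see
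\cite{SBJS,SBBJS}. We obtain similar relations at interior points by
maximizing a monomial with irrational exponents.

\medskip
\noindent{\bf Proof of Theorem \ref{thmupper}}
The matrices of cp-rank at most $r$ form a closed set, because
$\sum|v_j|^2=\mathrm{tr}(X)$ bounds the factors. The interior of
$\mathcal C_n$ is dense in $\mathcal C_n$. We may thus assume that $X$ is an
interior point.

Choose positive numbers $\alpha_1,\dots,\alpha_n$ with sum $2$ which are
linearly independent over $\mathbb Q$. Set $f(v)=\prod_iv_i^{\alpha_i}$ for
$v\in\R^n_+$ and
$$\varphi(X')=\max\Big\{\sum_jf(v_j)\ \Big\vert\ X'=\sum_jv_jv_j^t,\
v_j\in\R^n_+\Big\}$$
for $X'\in\mathcal C_n$. The maximum exists, since $f$ is homogeneous of
degree $2$ and the convex hull of the compact set
$\{(vv^t,f(v))\ \vert\ v\in\R^n_+,\ |v|=1\}$ is compact. The function
$\varphi$ is concave and positively homogeneous. It has a supergradient at the
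interior point $X$. This is a symmetric matrix $A$ with
$\varphi(X')\leq\mathrm{tr}(AX')$ on $\mathcal C_n$ and with equality at $X$.
In particular,
\begin{equation}\label{eqdom}
A(v)\geq f(v)\quad\hbox{for all }v\in\R^n_+.
\end{equation}

Let $X=\sum v_jv_j^t$ realize $\varphi(X)$. Then $\sum(A(v_j)-f(v_j))=0$, so
that every $v=v_j$ gives equality in (\ref{eqdom}). Multiply the $i$-th
coordinate of such a vector $v$ by $t>0$. This multiplies $f(v)$ by
$t^{\alpha_i}$, and $A-f$ is minimal at $t=1$. Differentiation gives
$2v_i(Av)_i=\alpha_if(v)=\alpha_iA(v)$. All $v_j$ thus annihilate the $n$
quadratic forms
$$R_i(v)=2v_i(Av)_i-\alpha_iA(v).$$

We claim that these forms span a space of dimension at least $n-1$. We have
$$\sum_id_iR_i(v)=\sum_{k,l}\big(d_k+d_l-\langle\alpha,d\rangle\big)
A_{kl}v_kv_l.$$
If this form is zero, then $d-\frac12\langle\alpha,d\rangle(1,\dots,1)$ lies
in the rational subspace
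$$\mathcal D=\{\delta\in\R^n\ \vert\ \delta_k+\delta_l=0\hbox{ whenever }
A_{kl}\neq0\}.$$
Suppose that $\mathcal D$ contains a non-zero rational vector $\delta$. Along
the curve $(t^{\delta_1},\dots,t^{\delta_n})$, $t>0$, the form $A$ is
constant, whereas $f=t^{\langle\alpha,\delta\rangle}$ is unbounded because
$\langle\alpha,\delta\rangle\neq0$. This contradicts (\ref{eqdom}). Hence
$\mathcal D=\{0\}$ and $d$ is a multiple of $(1,\dots,1)$, which proves the
claim.

The matrices $v_jv_j^t$ therefore lie in a space of dimension at most
$\binom{n+1}2-(n-1)=\binom n2+1$. By Carath\'eodory's theorem, $X$ is a
non-negative combination of that many of them.\hfill$\Box$

\section{A construction using identical blocks}\label{sectblocks}

Let $I=\{\pm1,\dots,\pm5\}$ and $V=\R^I$, with standard basis $(e_i)_{i\in I}$
and non-negative orthant $V_+$. For $K\subset I$ we denote by $V_K$ the span
of $(e_k)_{k\in K}$. We define a symmetric matrix $W$ by
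$$W_{ii}=0,\qquad W_{i,-i}=3,\qquad W_{ij}=-1\ \hbox{ for }j\neq\pm i.$$
Given $\varepsilon,\kappa>0$, we set $M=W+\varepsilon\,\Id$ and
$N=M+\kappa\,\Id$.

We fix an integer $m\geq2$. All parameters chosen below may depend on $m$. For
$x=(x_1,\dots,x_m)\in V^m$ we always write $Y=x_1+\dots+x_m$, and we consider
$$E_\ell(x)=\sum_{b=1}^mM(x_b)+\kappa|Y|^2-2\langle\ell,Y\rangle
\qquad(\ell\in V).$$
On $V_+^m$ we have
\begin{equation}\label{eqcoerc}
\sum_b|M(x_b)|\leq\Vert M\Vert\sum_b|x_b|^2\leq\Vert M\Vert\,|Y|^2.
\end{equation}
If $\kappa>\Vert M\Vert$, then $N$ is positive definite and $E_\ell$ has a
minimum $\mathcal E(\ell)$ on $V_+^m$. Being a finite minimum of affine
functions of $\ell$, the function $\mathcal E$ is concave and continuous.

The following $81$ vectors of $V_+$ will be called \emph{models}:
\begin{itemize}
\item the \emph{full model} $\sum_{i\in I}e_i$,
\item the $40$ \emph{pair models} $e_i+e_j$ with $j\neq\pm i$,
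\item the $40$ \emph{split models} $2e_i+e_j+e_{-j}$ with $j\neq\pm i$.
\end{itemize}
To a split model we associate the hyperplane
$$\Pi_{ij}=\{(p,q)\in V_{\{i,j\}}\times V_{\{i,-j\}}\ \vert\
\varepsilon p_i-p_j=\varepsilon q_i-q_{-j}\}.$$
The map $(p,q)\mapsto p+q$ is an isomorphism from $\Pi_{ij}$ onto
$V_{\{i,j,-j\}}$.

\begin{prop}\label{propcones}
There exist $\varepsilon>0$, $\kappa>\Vert M\Vert$ and, for every model $Y^0$,
a non-empty open convex cone $\mathcal O(Y^0)\subset V$ with the following
property. Let $K$ be the support of $Y^0$. For $\ell\in\mathcal O(Y^0)$, the
minimizers of $E_\ell$ on $V_+^m$ are exactly the rearrangements of

(i) $(p,0,\dots,0)$, if $Y^0$ is the full model or a pair model. Here
$p\in V_K$ is defined by $(Np)_k=\ell_k$ for $k\in K$.

(ii) $(p,q,0,\dots,0)$, if $Y^0=2e_i+e_j+e_{-j}$. Here $(p,q)$ is the image of
$\ell$ under a fixed linear surjection $V\longrightarrow\Pi_{ij}$.

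In particular, $\mathcal E$ agrees with a quadratic form on each of these
cones.
\end{prop}

A \emph{splitting} of $Y\in V_+$ is an element of $V_+^m$ with sum $Y$. It is
\emph{optimal} if it minimizes $\sum_bM(x_b)$ among all splittings of $Y$.

\begin{lem}\label{lemsplit}
The following holds if $\varepsilon$ is small enough. Let $Y^0$ be a model
with support $K$ and let $Y\in V_K$ satisfy $|Y-Y^0|\leq\varepsilon^2$. Up to
order, the only optimal splitting of $Y$ is $(Y,0,\dots,0)$ for the full model
and the pair models, and $(p,q,0,\dots,0)$ with $(p,q)\in\Pi_{ij}$ and $p+q=Y$
for the split model $2e_i+e_j+e_{-j}$.
\end{lem}

\noindent{\bf Proof} Moving a small part of the $k$-th coordinate from block
$b$ to block $b'$ shows that an optimal splitting satisfies
\begin{equation}\label{eqexch}
x_{b,k}>0\ \Longrightarrow\ (Mx_b)_k\leq(Mx_{b'})_k\quad\hbox{for all }b'.
\end{equation}
Take a sequence $\varepsilon\to0$, vectors $Y$ as in the statement, and
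optimal splittings $x$ converging to a splitting $\bar x$ of $Y^0$. By
compactness it suffices to show that $x$ eventually has the stated form.

\smallskip
\emph{Full and pair models.} Comparison with $(Y,0,\dots,0)$ gives
$\sum_bW(\bar x_b)\leq W(Y^0)$. For $\emptyset\neq S\subsetneq K$, the number
$$\mathrm{cut}(S)=\sum_{k\in S,\ l\in K\setminus S}W_{kl}$$
is negative. Indeed, it is $-1$ for a pair model. For the full model, put
$s=\min(|S|,10-|S|)$. At most $s$ pairs $\{k,-k\}$ are separated by $S$, so
that $\mathrm{cut}(S)\leq-s(10-s)+4s<0$.

Assign the elements $k\in K$ independently to random blocks, choosing block
$b$ with probability $\bar x_{b,k}$. Since $W$ has zero diagonal,
$W(Y^0)-\sum_bW(\bar x_b)$ is the expected sum of the cuts of the parts of the
resulting partition of $K$. This expectation is non-negative, so almost surely
all elements of $K$ go to the same block. As $|K|\geq2$, independence forces
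$\bar x=(Y^0,0,\dots,0)$ up to order.

For $k\in K$ we now have $(Mx_1)_k\to(WY^0)_k<0$, while $(Mx_b)_k\to0$ for
$b\geq2$. By (\ref{eqexch}), we eventually have $x_b=0$ for $b\geq2$.

\smallskip
\emph{Split models.} For $v=\xi e_i+\alpha e_j+\beta e_{-j}$ we have
$$W(v)+2\xi=2(3-\xi)\alpha\beta+2\xi(1-\alpha)(1-\beta).$$
In a splitting of $Y^0$, every block has $\xi\leq2$ and $\alpha,\beta\leq1$.
Every such splitting thus satisfies $\sum_bW\geq-4$. In case of equality,
every block with $\xi>0$ has $(\alpha,\beta)=(1,0)$ or $(0,1)$.

Rescaling the three coordinates by factors $1+O(\varepsilon^2)$ turns
splittings of $Y$ into splittings of $Y^0$ and conversely, and changes
$\sum_bM$ by $O(\varepsilon^2)$. Let $x'$ be the rescaling of $x$. Comparison
with $(e_i+e_j,e_i+e_{-j},0,\dots,0)$ gives
$$\sum_bW(x'_b)+\varepsilon\sum_b|x'_b|^2\leq-4+4\varepsilon+
O(\varepsilon^2).$$
Hence $\sum_bW(\bar x_b)=-4$ and $\sum_b|\bar x_b|^2\leq4$. If a single block
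of $\bar x$ had $\xi>0$, its squared length would be $5$. There are thus
exactly two such blocks, say $\bar x_1=\xi e_i+e_j$ and
$\bar x_2=(2-\xi)e_i+e_{-j}$, and the other blocks vanish. The inequality
$2+\xi^2+(2-\xi)^2\leq4$ gives $\xi=1$.

The limits of the coordinates of $Mx_b$ are therefore
$$\begin{array}{|c||r|r|r|}
\hline
&b=1&b=2&b\geq3\\
\hline\hline
(Mx_b)_j&-1&2&0\\
(Mx_b)_{-j}&2&-1&0\\
(Mx_b)_i&-1&-1&0\\
\hline
\end{array}$$
By (\ref{eqexch}), we eventually have $x_1\in V_{\{i,j\}}$,
$x_2\in V_{\{i,-j\}}$ and $x_b=0$ for $b\geq3$. Since $x_{1,i}$ and $x_{2,i}$
are positive, (\ref{eqexch}) also gives $(Mx_1)_i=(Mx_2)_i$. This is the
equation of $\Pi_{ij}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propcones}}
Fix $\varepsilon<1$ as in Lemma \ref{lemsplit}. Let $\mathcal B\subset V$ be
the open ball with radius $\varepsilon^2/2$ and center
$Y^0-\sum_{k\notin K}e_k$. Consider $\ell=\kappa\eta$ with
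$\eta\in\mathcal B$, so that
$$E_\ell(x)=\sum_bM(x_b)+\kappa|Y-\eta|^2-\kappa|\eta|^2.$$
The orthogonal projection $\eta_+$ of $\eta$ onto $V_K$ is the point of $V_+$
closest to $\eta$. Thus $|Y-\eta|^2\geq|Y-\eta_+|^2+|\eta_+-\eta|^2$ for
$Y\in V_+$. Comparing a minimizer $x$ with $(\eta_+,0,\dots,0)$ and using
(\ref{eqcoerc}), we get
$$\kappa|Y-\eta_+|^2\leq\Vert M\Vert\,(|Y|^2+|\eta_+|^2).$$
For $\kappa$ large, uniformly in $\eta$, this implies
$|Y-Y^0|<\varepsilon^2$.

For $k\notin K$ we have $\eta_k<-1/2$. The partial derivative
$2(Mx_b)_k+2\kappa(Y_k-\eta_k)$ of $E_\ell$ with respect to $x_{b,k}$ is then
positive for $\kappa$ large. Hence $x_{b,k}=0$ and $Y\in V_K$.

The minimizer $x$ is an optimal splitting of its sum $Y$, so Lemma
\ref{lemsplit} describes it. On the ball $|Y-Y^0|<\varepsilon^2$ of $V_K$, the
optimal splitting depends linearly on $Y$. The optimal value of $\sum_bM(x_b)$
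is therefore given on this ball by a quadratic form $\psi$ on $V_K$, which
does not depend on $\kappa$. For the full and pair models, $\psi$ is the
restriction of $M$. Stationarity in $Y$ gives
$(\psi+\kappa\,\Id)Y=(\ell_k)_{k\in K}$, and $\psi+\kappa\,\Id$ is invertible
for $\kappa$ large.

This proves (i) and (ii) for $\ell\in\kappa\mathcal B$, since the set of
minimizers is non-empty and invariant under permutations of the blocks.
Multiplying $\ell$ by $t>0$ multiplies the minimizers by $t$. We can thus take
$\mathcal O(Y^0)=\R_{>0}\mathcal B$, with one value of $\kappa$ for all
models.\hfill$\Box$

\section{A construction using a triangle-free graph}\label{sectgraph}

We keep $\varepsilon,\kappa$ and the cones of Proposition \ref{propcones}, and
write $\mathcal O_\star$ for the cone of the full model. Given
$r\in\{0,\dots,9\}$, we define a graph $\Gamma$ with a vector $B_u\in V$ at
every vertex $u$. It has outer and inner vertices.

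In each of the $80$ cones belonging to pair and split models we choose a
perfect subset of $V$ with $55$ elements. For every chosen point $\ell$ we
take two adjacent \emph{outer} vertices, both carrying the vector $\ell/2$. We
add $r$ further outer vertices carrying the vector $0$.

The set of all $\ell\in\mathcal O_\star$ such that
$\ell+B_w\in\mathcal O_\star$ for all outer vertices $w$ is open. It is
non-empty, since it contains all large multiples of any point of
$\mathcal O_\star$. We choose in it a set $P$ of $66$ points on which no
non-zero polynomial of degree at most $2$ vanishes. The \emph{inner} vertices
are the pairs $(\ell,\sigma)\in P\times\mathbb Z/5\mathbb Z$. The vertex
$(\ell,\sigma)$ carries the vector $\ell$ and has \emph{class} $\sigma$. Two
inner vertices are adjacent if their classes differ by $\pm1$.

In every pair of adjacent outer vertices, we finally join one vertex to all
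vertices of class $0$ and the other to all vertices of class $1$. The $r$
remaining outer vertices are joined to all vertices of class $0$.

The graph $\Gamma$ is triangle-free. Its vertex set $U$ has
$$c=2\cdot55\cdot80+r+5\cdot66=9130+r$$
elements, whatever the value of $m$. For every edge $uw$, the vector $B_u+B_w$
lies in one of the $81$ cones. It lies in $\mathcal O_\star$ if $u$ or $w$ is
an inner vertex.

Set $n=c+10m$ and $\R^n=\R^U\times V^m$. For $y\in\R^U$ we write
$By=\sum_uy_uB_u$. We consider the finite set
$$\mathcal Z=\{(e_u+e_w,x)\ \vert\ uw\hbox{ is an edge of }\Gamma
\hbox{ and }x\hbox{ minimizes }E_{B_u+B_w}\hbox{ on }V_+^m\}.$$

\begin{prop}\label{propform}
There is a copositive form $A$ on $\R^n$ such that $Z(A)$ is a finite union of
rays and $\pd(Z(A))\leq\pd(\mathcal Z)$.
\end{prop}

The proof combines the triangle-free pattern of \cite{DJL} with the concavity
argument of Motzkin and Straus \cite{MS}.

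\medskip
\noindent{\bf Proof} For a large number $\Lambda$ we set
$$A(y,x)=H(y)+E_{By}(x),$$
where $H_{uu}=\Lambda$, where $H_{uw}=2\Lambda$ for distinct non-adjacent
vertices, and where $H_{uw}=-\Lambda+\gamma_{uw}/2$ for edges. The numbers
$\gamma_{uw}$ are chosen below. This is a quadratic form in $(y,x)$. By
(\ref{eqcoerc}) it is positive if $y=0$ and $0\neq x\in V_+^m$. Its minimum
over $x\in V_+^m$ is
$$g(y)=H(y)+\mathcal E(By).$$

If $u$ and $w$ are distinct and non-adjacent, then $H(e_u-e_w)<0$, so $g$ is
strictly concave in the direction $e_u-e_w$. The support of a minimizer of $g$
on the standard simplex of $\R^U$ is therefore a clique of $\Gamma$, that is,
a vertex or an edge. At a vertex we have $g(e_u)=\Lambda+\mathcal E(B_u)>0$
for $\Lambda$ large.

On an edge we put $y(t)=(1+t)e_u+(1-t)e_w$ for $|t|\leq1$ and get
$$g(y(t))=4\Lambda t^2+\gamma_{uw}(1-t^2)+\phi(t),\qquad
\phi(t)=\mathcal E(By(t)).$$
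The function $\phi$ is continuous and independent of $\Lambda$. By Proposition
\ref{propcones}, it is a polynomial near $t=0$. For $\Lambda$ large,
$4\Lambda t^2+\phi(t)$ is positive at $t=\pm1$, and we can set
$$\gamma_{uw}=-\min_{|t|<1}\frac{4\Lambda t^2+\phi(t)}{1-t^2}.$$
Then $g(y(t))\geq0$, with equality for at least one $t$. Since
$-\gamma_{uw}\leq\phi(0)$, every such $t$ satisfies
$4\Lambda t^2\leq2\max|\phi|$. For $\Lambda$ large, these values of $t$ are
thus confined to a small part of an interval on which $g(y(t))$ is a
polynomial. There are only finitely many of them, and they tend to $0$ as
$\Lambda\to\infty$.

It follows that the minimum of $g$ on the simplex is $0$ and that $A$ is
copositive. The zeros of $A$ are the positive multiples of the vectors
$(y(t),x)$, where $t$ is one of the values just found on some edge and $x$
minimizes $E_{By(t)}$. For $\Lambda$ large, $By(t)$ lies in the same open cone
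as $B_u+B_w$. Proposition \ref{propcones} then shows that there are finitely
many such $x$ and that they depend linearly on $By(t)$.

Hence $Z(A)$ is a finite union of rays, and every element of $\mathcal Z$ is a
limit of zeros as $\Lambda\to\infty$. Linear independence of finitely many
matrices $zz^t$ is an open condition, so $\pd(Z(A))\leq\pd(\mathcal Z)$ for
$\Lambda$ large.\hfill$\Box$

\section{The perfection-default}\label{sectdefault}

\begin{prop}\label{propdefault}
We have $\pd(\mathcal Z)\leq n+\binom c2+10c+100$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thmlower}}
Every $n\geq9150$ can be written as $9130+r+10m$ with $0\leq r\leq9$ and
$m\geq2$. We apply Propositions \ref{propform} and \ref{propdefault}. Since
$c\leq9139$, we have $\binom c2+10c+100<5\cdot10^7$.\hfill$\Box$

\medskip
The proof of Proposition \ref{propdefault} rests on a rigidity property of
$\Gamma$. For the inner vertices we adapt the treatment of complete bipartite
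frameworks by Bolker and Roth \cite{BR}. The outer vertices are then added one
at a time, in the spirit of the hyperplane induction of \cite{Ba}.

\begin{lem}\label{lemrigid}
Let $G$ be a quadratic form on $V$ and $T:\R^U\longrightarrow V$ a linear map.
Suppose that
\begin{equation}\label{eqsingle}
G(p)+2\langle p,Ty\rangle=0
\end{equation}
whenever $(y,(p,0,\dots,0))\in\mathcal Z$. Then there is a diagonal matrix
$\Theta$ such that $2T=\Theta B$ and $G(p)=-\langle\Theta p,Np\rangle$ for all
$p\in V$.
\end{lem}

\noindent{\bf Proof} Put $a_u=N^{-1}B_u$ and $f_u=Ga_u+2Te_u$. If the edge
$uw$ has an inner endpoint, then $B_u+B_w\in\mathcal O_\star$ and
$p=a_u+a_w$. Equation (\ref{eqsingle}) becomes
\begin{equation}\label{eqbar}
\langle a_u+a_w,f_u+f_w\rangle=0.
\end{equation}
As $u$ runs over one class, $a_u$ runs over $N^{-1}P$. No non-zero polynomial
of degree at most $2$ vanishes on this set.

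Let $u$ have class $\sigma$ and let $w,w'$ have class $\sigma+1$. The
difference of the equations (\ref{eqbar}) for $uw$ and $uw'$ shows that
$\langle a_w-a_{w'},f_u\rangle$ is an affine function of $a_u$. The vectors
$a_w-a_{w'}$ span $V$. Hence $f_u=L_\sigma a_u+v_\sigma$ on the class
$\sigma$, for some matrix $L_\sigma$ and some vector $v_\sigma$. The
polynomial
$$\langle a+a',L_\sigma a+L_{\sigma+1}a'+v_\sigma+v_{\sigma+1}\rangle$$
has degree at most $2$ in each of $a,a'$ and vanishes on
$N^{-1}P\times N^{-1}P$. It is therefore zero. Its terms not involving $a'$
show that $L_\sigma$ is skew-symmetric and that $v_{\sigma+1}=-v_\sigma$. Its
mixed terms give $L_{\sigma+1}=-L_\sigma^t=L_\sigma$. Since the number of
classes is odd, all $v_\sigma$ vanish. There is thus a skew-symmetric matrix
$L$ with $f_u=La_u$ for all inner vertices $u$.

An outer vertex $w$ is adjacent to all vertices $u$ of some class. For these,
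(\ref{eqbar}) reads $\langle a_u+a_w,f_w-La_w\rangle=0$. The vectors $a_u+a_w$
span $V$, so $f_w=La_w$ as well. Setting $\Theta=(L-G)N^{-1}$, we obtain
$$2T=\Theta B,\qquad G(p)=-\langle p,\Theta Np\rangle.$$

It remains to see that $\Theta$ is diagonal. Consider a pair model with
support $K$, and let $p=p(\ell)\in V_K$ be the linear function of Proposition
\ref{propcones}(i). Equation (\ref{eqsingle}) for the edges between outer
vertices shows that the quadratic form
$$\ell\longmapsto\langle p,\Theta(\ell-Np)\rangle$$
vanishes on a perfect subset of $V$. It is therefore zero. The map
$\ell\mapsto(p,\ell-Np)$ is an isomorphism from $V$ onto
$V_K\times V_{I\setminus K}$, so $\Theta_{kl}=0$ for $k\in K$ and $l\notin K$.
Given any $k\neq l$, we can take $K=\{k,j\}$ with
$j\notin\{k,-k,l\}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propdefault}}
Let $\Delta$ be a quadratic form vanishing on $\mathcal Z$. We write
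$$\Delta(y,x)=\Delta_0(y)+\sum_b\big(G_b(x_b)+2\langle x_b,T_by\rangle\big)
+\sum_{b\neq b'}\langle x_b,F_{bb'}x_{b'}\rangle$$
with $F_{b'b}=F_{bb'}^t$. For a block $b$ and a diagonal matrix $\Theta$,
consider the form
$$\tau_{b,\Theta}(y,x)=\langle\Theta x_b,Mx_b+\kappa Y-By\rangle.$$
It vanishes on $\mathcal Z$, because a minimizer of $E_\ell$ on $V_+^m$
satisfies $x_{b,k}\,\partial E_\ell/\partial x_{b,k}=0$ for all $b$ and $k$.

\smallskip
\emph{Vectors meeting one block.} The set $\mathcal Z$ is invariant under
permutations of the blocks. Placing the same vector $p$ in block $b\geq2$ and
in block $1$ shows that $G=G_b-G_1$ and $T=T_b-T_1$ satisfy (\ref{eqsingle}).
Let $\Theta$ be given by Lemma \ref{lemrigid}. The part of $\tau_{b,\Theta}$
involving only $y$ and $x_b$ is
$$\langle\Theta x_b,Nx_b\rangle-\langle\Theta x_b,By\rangle
=-G(x_b)-2\langle x_b,Ty\rangle.$$
Its other terms affect only the matrices $F_{bb'}$ and $F_{b'b}$. After adding
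to $\Delta$ one form $\tau_{b,\Theta}$ for each $b\geq2$, we can thus assume
that $G_b=G_1$ and $T_b=T_1$ for all $b$. The forms we have added lie in a
fixed space of dimension at most $10(m-1)$.

\smallskip
\emph{Vectors meeting two blocks.} Fix $b\neq b'$ and set $F=F_{bb'}-F_{12}$.
Let $j\neq\pm i$, and let $\ell$ be one of the chosen points in the cone of
the model $2e_i+e_j+e_{-j}$. Let $(p,q)\in\Pi_{ij}$ be its image as in
Proposition \ref{propcones}(ii). We evaluate $\Delta$ on the two corresponding
elements of $\mathcal Z$ having $(p,q)$ in the blocks $(b,b')$ and in the
blocks $(1,2)$. The difference gives $\langle p,Fq\rangle=0$.

This expression is a quadratic form in $\ell$ vanishing on a perfect set.
Hence $\langle p,Fq\rangle=0$ on all of $\Pi_{ij}$. For a dense set of pairs
$(p,q)\in V_{\{i,j\}}\times V_{\{i,-j\}}$, there is a scalar $t\neq0$ with
$(p,tq)\in\Pi_{ij}$. By bilinearity, $F$ vanishes on
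$V_{\{i,j\}}\times V_{\{i,-j\}}$. In particular, $F_{ii}=F_{ji}=F_{j,-j}=0$
for all $j\neq\pm i$, and these are all the entries of $F$.

\smallskip
All matrices $F_{bb'}$ are therefore equal, and hence symmetric. The modified
form $\Delta$ is determined by $\Delta_0,G_1,T_1$ and $F_{12}$. Using
$10m=n-c$, we get
\begin{eqnarray*}
\pd(\mathcal Z)&\leq&10(m-1)+\binom{c+1}2+55+10c+55\\
&=&n+\binom c2+10c+100,
\end{eqnarray*}
as claimed.\hfill$\Box$

\begin{rem}
By the proof of Proposition \ref{propface}, a polyhedral face of
$\mathcal C_n$ of dimension $r$ contains a matrix of cp-rank $r$. Theorems
\ref{thmupper} and \ref{thmlower} thus also show that the largest dimension of
a polyhedral face of $\mathcal C_n$ is $\binom n2+O(1)$.
\end{rem}

\begin{rem}
We do not determine the exact value of $p_n$. The upper bound of Theorem
\ref{thmmain} improves on the bounds quoted in Section 1 for every $n\geq7$,
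whereas the lower bound does so only for large $n$. We have not tried to
optimize its constant, which comes mostly from the pairs of non-adjacent
vertices of $\Gamma$: no zero involves both vertices of such a pair.
\end{rem}

\end{document}
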